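\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}

\begin{document}

\title[A priori estimates for the fourth order cubic NLS]
{A short proof of low regularity a priori estimates for the fourth order cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seong proved that Schwartz solutions of
\begin{align*}
i\partial_tu+\partial_x^4u=\pm|u|^2u,\qquad (t,x)\in\R\times\R,
\end{align*}
obey a local in time a priori bound in $H^s(\R)$ for $-3/4<s<-1/2$. We give a short, self-contained proof, which covers the larger range $-5/6\le s<-1/2$. It combines one bilinear estimate of interaction Morawetz type, in the spirit of Planchon--Vega and Ifrim--Tataru, with one commutator estimate. It needs no $U^p$ or $V^p$ spaces, frequency dependent time intervals, modulation decompositions or modified energies, and no Strichartz, local smoothing or maximal function estimates.
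\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{align}\label{4NLS}\tag{4NLS}
\begin{cases}
i\partial_tu+\partial_x^4u=\mu|u|^2u,\quad (t,x)\in\R\times\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{align}
for a complex-valued function $u$, in both the defocusing case $\mu=-1$ and the focusing case $\mu=1$. The flow preserves the mass and the Hamiltonian,
\begin{align}\label{eqn:conserved}
\int_\R|u|^2\,dx\qquad\text{and}\qquad \frac12\int_\R|\partial_x^2u|^2\,dx-\frac\mu4\int_\R|u|^4\,dx .
\end{align}
If $u$ is a solution and $\lambda>0$, then so is
\begin{align}\label{eqn:scaling}
u^{(\lambda)}(t,x)=\lambda^2u(\lambda^4t,\lambda x),
\end{align}
which makes $\dot H^{-3/2}$ the critical space.

Seong \cite{SeongWP} proved that \eqref{4NLS} is globally well-posed in $H^s$ for $s\ge-1/2$, and that uniform continuity of the solution map breaks down just below this exponent; see \cite{BLLZ} for other orders of dispersion. For the usual second order cubic NLS the corresponding threshold is $s=0$. There, a priori bounds below the threshold were found by Christ--Colliander--Tao \cite{CCT} and by Koch--Tataru, who reached $s\ge-1/6$ in \cite{KT2007} and $s\ge-1/4$ in \cite{KT2012}.

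In \cite{Seong}, Seong adapted \cite{KT2007} to \eqref{4NLS} and obtained an a priori bound for $-3/4<s<-1/2$. That proof, the only one we know of, uses $U^2$ and $V^2$ spaces on time intervals of length $N^{4s+2}$ at frequency $N$. It requires a trilinear estimate, split according to frequencies and modulations, and a six-linear estimate for a modified energy.

We give an elementary proof of the following statement, which contains \cite[Theorem 1.1]{Seong}.

\begin{theorem}[A priori estimate]\label{thm:main}
Let $-\frac56\le s<-\frac12$, $\mu=\pm1$ and $M>0$. There are $T>0$ and $C>0$, depending only on $s$ and $M$, with the following property. If $u_0\in\mathcal S$ and $\|u_0\|_{H^s}\le M$, then the unique solution $u\in C([0,T];\mathcal S)$ of \eqref{4NLS} obeys
\begin{align}\label{eqn:main}
\sup_{t\in[0,T]}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}.
\end{align}
\end{theorem}

As in \cite{Seong}, no estimate for differences of solutions is claimed.

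Let us describe the proof. To each dyadic piece $u_N$ we attach a single number $A_N$, defined in Section \ref{sec:norms}. Its square is the initial mass of $u_N$ plus the $L^1_{t,x}$ size of the source term $G_{N,h}$ in the balance law for the two-point density $u_N(x+h)\ol{u_N(x)}$. On time intervals of length at most one we show
\begin{align*}
&\text{Energy:}& \|u_N\|_{L^\infty_tL^2_x}&\le A_N,\\
&\text{Bilinear:}& \|\partial_x(u_N\ol{u_K(\cdot+h)})\|_{L^2_{t,x}}&\lesssim \max(N,K)^{-\frac12}A_NA_K,\\
&\text{Nonlinear:}& \|G_{N,h}\|_{L^1_{t,x}}&\lesssim(1+N|h|)N^{-\frac53}c_N^4,
\end{align*}
where $(c_N)$ is a frequency envelope lying above $(A_N)$. A continuity argument and scaling finish the proof.

The bilinear estimate holds for the nonlinear solution on the whole time interval. There is therefore no loss from summing over short intervals, and the high-high-high to low interaction, which is the hardest one in \cite{Seong}, is handled by the Cauchy--Schwarz inequality. In the resonant interaction, the real potential $|u|^2$ cancels from $G_{N,h}$ up to a commutator.

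The closest method is that of Ifrim--Tataru \cite{IT1,IT2,IT4}. From them we take the strategy of propagating energy bounds together with translation invariant bilinear $L^2$ bounds, by means of density-flux identities and Tao's frequency envelopes \cite{Tao}. Interpolation and H\"older's inequality in time are used in \cite{IT2} to dispense with the defocusing sign, and they play the same role here. Ifrim--Martinez--Tataru \cite{IMT} apply the strategy in negative Sobolev spaces to second order defocusing equations, and they also measure source terms in $L^1_{t,x}$ against translates of the solution. These papers prove long time or global bounds with the help of quartic corrections to the densities, and their theorems do not cover \eqref{4NLS}.

Interaction Morawetz estimates go back to \cite{CKSTT}, and their one-dimensional bilinear form to \cite{CGT,PV}. We express them through the div-curl lemma of Zhou and Wang--Zhou \cite{Zhou,WZ}, which Tu--Zhou \cite{TZ} used to simplify the local theory of the modified KdV and modified Benjamin--Ono equations. What we add is the choice of $A_N$, which makes corrections unnecessary, and the exact averaging formula \eqref{eqn:average}, which treats comparable and separated frequencies at once. No result of the papers above is used without proof.

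\medskip
\textbf{Organization of paper.}
Section \ref{sec:norms} defines $A_N$ and the envelopes. The bilinear estimate is proved in Section \ref{sec:bilinear} and the nonlinear estimate in Section \ref{sec:quadrilinear}. Section \ref{sec:energy} turns them into an $H^s$ estimate, and Section \ref{sec:main} concludes.

\begin{remark}
The exponent $-5/6$ can be predicted by the following heuristic count, which is not part of the proof. Suppose that $u$ has frequency $N$ and mass $m\approx N^{-2s}$. The bilinear estimate gives $\|\partial_x|u|^2\|_{L^2_{t,x}}\lesssim N^{-1/2}m$, and interpolation with the mass gives $\||u|^2\|_{L^2_{t,x}}\lesssim N^{-1/6}m$. The commutator bounds the source by $N^{-1}$ times the product of these two norms, that is, by $N^{-5/3}m^2$. This is $O(m)$ exactly when $s\ge-5/6$. For the second order equation the same count gives the exponent $-1/6$ of \cite{KT2007}.
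\end{remark}

\textbf{Notation.}
Constants implicit in $\lesssim$ and $\approx$ depend at most on $s$. Space-time norms are taken over $[0,T]\times\R$. Spatial translates are written $g^h(x)=g(x+h)$. The spatial Fourier transform is normalized by $g(x)=\int e^{ix\xi}\widehat g(\xi)\,d\xi$.

The letters $N,K,L,N_j$ denote dyadic numbers $1,2,4,\dots$. Fix a smooth even $\varphi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $P_{\le N}$ have symbol $\varphi(\xi/N)$, put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and write $u_N=P_Nu$. The frequencies of $u_N$ satisfy $|\xi|\le2N$, and also $|\xi|\ge N/2$ if $N\ge2$. We have $\|g\|_{H^s}^2\approx\sum_NN^{2s}\|P_Ng\|_{L^2}^2$ and
\begin{align}\label{eqn:kernel}
P_Ng=\int_\R k_N(y)\,g^y\,dy,\qquad\text{where}\qquad\int_\R(1+N|y|)\,|k_N(y)|\,dy\lesssim1 .
\end{align}

\section{Norms and frequency envelopes}\label{sec:norms}

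Schwartz data give rise to a unique solution $u\in C(\R;\mathcal S)$. This standard fact is presupposed in Theorem \ref{thm:main}, and we only recall the reason for it. Since $H^k$ is an algebra for $k\ge1$, the contraction principle gives unique local solutions. The conserved quantities \eqref{eqn:conserved} and the inequality $\|u\|_{L^4}^4\lesssim\|u\|_{L^2}^{7/2}\|\partial_x^2u\|_{L^2}^{1/2}$ bound $u$ in $H^2\subset L^\infty$ for either sign of $\mu$. Gronwall's inequality then bounds $\|x^mu\|_{H^k}$ on compact time intervals for all $k$, by induction on $m\ge0$.

From now on $u$ is such a solution and $0\le T\le1$. Its dyadic pieces solve
\begin{align}\label{eqn:uN}
i\partial_tu_N+\partial_x^4u_N=f_N,\qquad f_N=\mu P_N(|u|^2u).
\end{align}

\begin{definition}
For $h\in\R$ let
\begin{align*}
G_{N,h}=f_N^h\,\ol{u_N}-u_N^h\,\ol{f_N},
\end{align*}
and define $A_N=A_N(T)\ge0$ by
\begin{align}\label{eqn:AN}
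A_N^2=\|P_Nu_0\|_{L^2}^2+\sup_{h\in\R}\frac{\|G_{N,h}\|_{L^1_{t,x}}}{1+N|h|}.
\end{align}
\end{definition}

\begin{lemma}\label{lem:AN}
The functions $T\mapsto A_N(T)^2$ are finite and Lipschitz on $[0,1]$, with a Lipschitz constant that depends on $u$ but not on $N$. Moreover,
\begin{align}\label{eqn:energy}
\|u_N\|_{L^\infty_tL^2_x}\le A_N .
\end{align}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\|G_{N,h}(t)\|_{L^1_x}\le2\|u(t)\|_{L^6}^3\|u(t)\|_{L^2}$. This is bounded uniformly in $N$, $h$ and $t\in[0,1]$, which proves the first claim. The second follows by integrating $\frac{d}{dt}\|u_N\|_{L^2}^2=-i\int G_{N,0}\,dx$.
\end{proof}

\begin{definition}
An \emph{envelope} is a sequence $(c_N)$ of positive numbers such that
\begin{align}\label{eqn:envelope}
\Big(\frac KN\Big)^{\frac12}c_N\le c_K\le\Big(\frac KN\Big)^{\frac9{10}}c_N\qquad\text{whenever }K\ge N.
\end{align}
\end{definition}

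The model is $c_N=N^{-s}$. Any exponent strictly between $5/6$ and $1$ could replace $9/10$.

\section{Bilinear estimate}\label{sec:bilinear}

We start from the div-curl lemma of \cite{Zhou,WZ}; see also \cite[Section 4]{TZ}.

\begin{lemma}\label{lem:divcurl}
Suppose that $\partial_t\rho=\partial_xJ+F$ and $\partial_t\tilde\rho=\partial_x\tilde J+\tilde F$, where all six functions are complex-valued and belong to $C([0,T];\mathcal S)$. Then
\begin{align*}
\bigg|\int_0^T\!\!\int_\R(J\tilde\rho-\rho\tilde J)\,dx\,dt\bigg|
\le2\big(\|\rho\|_{L^\infty_tL^1_x}+\|F\|_{L^1_{t,x}}\big)\big(\|\tilde\rho\|_{L^\infty_tL^1_x}+\|\tilde F\|_{L^1_{t,x}}\big).
\end{align*}
\end{lemma}

\begin{proof}
Integrate over $[0,T]$ the identity
\begin{align*}
\frac{d}{dt}\iint_{x<y}\rho(x)\tilde\rho(y)\,dx\,dy
&=\int_\R(J\tilde\rho-\rho\tilde J)\,dx\\
&\quad+\iint_{x<y}\big(F(x)\tilde\rho(y)+\rho(x)\tilde F(y)\big)\,dx\,dy ,
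\end{align*}
and bound each double integral by products of $L^1_x$ norms.
\end{proof}

\begin{prop}[Bilinear estimate]\label{prop:bilinear}
For all $N,K$ and all $h\in\R$,
\begin{align}\label{eqn:bilinear}
\big\|\partial_x\big(u_N\ol{u_K^h}\big)\big\|_{L^2_{t,x}}\lesssim\max(N,K)^{-\frac12}A_NA_K .
\end{align}
\end{prop}

\begin{proof}
After a conjugation and a translation we may assume that $K\le N$. Put $v=u_N$ and $w=u_K^h$. If $N=1$, then $v\ol w$ has frequencies in $[-4,4]$. Hence $\|\partial_x(v\ol w)\|_{L^2_x}\lesssim\|v\ol w\|_{L^1_x}\le A_1^2$ by \eqref{eqn:energy}, which suffices because $T\le1$. Now let $N\ge2$.

\smallskip
\textbf{Step 1. Two balance laws.}
For $a=(a_1,a_2,a_3,a_4)\in\R^4$ consider the densities
\begin{align*}
\rho=v^{a_1}\ol{v^{a_2}},\qquad\tilde\rho=w^{a_3}\ol{w^{a_4}} .
\end{align*}
Let $q(\xi_1,\xi_2)=(\xi_1+\xi_2)(\xi_1^2+\xi_2^2)$, so that $\xi_1^4-\xi_2^4=(\xi_1-\xi_2)q(\xi_1,\xi_2)$, and set
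\begin{align*}
J=\iint q(\xi_1,\xi_2)\,e^{i(x+a_1)\xi_1-i(x+a_2)\xi_2}\,\widehat v(\xi_1)\ol{\widehat v(\xi_2)}\,d\xi_1\,d\xi_2 .
\end{align*}
This is a finite linear combination of products of derivatives of $v^{a_1}$ and $\ol{v^{a_2}}$. Define $\tilde J$ in the same way from $w,a_3,a_4$. By \eqref{eqn:uN},
\begin{align*}
\partial_t\rho=\partial_xJ-i\,(G_{N,a_1-a_2})^{a_2},\qquad
\partial_t\tilde\rho=\partial_x\tilde J-i\,(G_{K,a_3-a_4})^{h+a_4}.
\end{align*}
Write $\Lambda(a)=\int_0^T\!\int_\R(J\tilde\rho-\rho\tilde J)\,dx\,dt$. Lemma \ref{lem:divcurl}, together with \eqref{eqn:AN}, \eqref{eqn:energy} and $K\le N$, gives
\begin{align}\label{eqn:Lambda bound}
|\Lambda(a)|\lesssim(1+N|a|)^2A_N^2A_K^2 .
\end{align}

\smallskip
\textbf{Step 2. The symbol of $\Lambda$.}
Let $\Gamma=\{\xi\in\R^4:\xi_1-\xi_2+\xi_3-\xi_4=0\}$. On $\Gamma$ we have
\begin{align}\label{eqn:factorization}
q(\xi_1,\xi_2)-q(\xi_3,\xi_4)=(\xi_1-\xi_4)\,Q(\xi),\qquad Q(\xi)=|\xi|^2+2(\xi_1+\xi_3)^2 .
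\end{align}
This is the known factorization of the resonance function \cite{OT}. To check it, put $p=\xi_1+\xi_2$, $r=\xi_3+\xi_4$ and $d=\xi_1-\xi_2=\xi_4-\xi_3$. The left side equals
\begin{align*}
\frac{p(p^2+d^2)-r(r^2+d^2)}2=\frac{p-r}2\cdot\frac{(p^2+d^2)+(r^2+d^2)+(p+r)^2}2 ,
\end{align*}
and on $\Gamma$ we have $p-r=2(\xi_1-\xi_4)$ and $p+r=2(\xi_1+\xi_3)$.

We abbreviate
\begin{align*}
e_a(\xi)&=e^{i(a_1\xi_1-a_2\xi_2+a_3\xi_3-a_4\xi_4)},\\
W(\xi)&=2\pi\int_0^T\widehat v(t,\xi_1)\,\ol{\widehat v(t,\xi_2)}\,\widehat w(t,\xi_3)\,\ol{\widehat w(t,\xi_4)}\,dt,
\end{align*}
and give $\Gamma$ the measure $d\xi_1d\xi_2d\xi_3$. Plancherel's theorem yields
\begin{align}\label{eqn:two forms}
\Lambda(a)=\int_\Gamma(\xi_1-\xi_4)\,Q\,e_a\,W,\qquad
\|\partial_x(v\ol w)\|_{L^2_{t,x}}^2=\int_\Gamma(\xi_1-\xi_4)^2\,W .
\end{align}
The first formula uses \eqref{eqn:factorization}. The second uses that $\xi_2-\xi_3=\xi_1-\xi_4$ on $\Gamma$.

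\smallskip
\textbf{Step 3. Averaging in $a$.}
The function $(\xi_1-\xi_4)/Q(\xi)$ is smooth on $\R^4\setminus\{0\}$ and homogeneous of degree $-1$. Fix $\sigma\in C_c^\infty(\R^4)$ which agrees with it on $\{1/2\le|\xi|\le4\}$. By Fourier inversion, $\sigma(\xi)=\int_{\R^4}\kappa(a)e_a(\xi)\,da$ for a fixed Schwartz function $\kappa$. On the support of $W$ we have $N/2\le|\xi|\le4N$, and therefore
\begin{align*}
\frac{\xi_1-\xi_4}{Q(\xi)}=\frac1N\,\sigma\Big(\frac\xi N\Big)=\frac1N\int_{\R^4}\kappa(a)\,e_{a/N}(\xi)\,da .
\end{align*}
Multiply by $(\xi_1-\xi_4)QW$ and integrate over $\Gamma$. Since $W$ is bounded and compactly supported, Fubini's theorem and \eqref{eqn:two forms} give
\begin{align}\label{eqn:average}
\|\partial_x(v\ol w)\|_{L^2_{t,x}}^2=\frac1N\int_{\R^4}\kappa(a)\,\Lambda\Big(\frac aN\Big)\,da .
\end{align}
By \eqref{eqn:Lambda bound}, the right side is $\lesssim N^{-1}A_N^2A_K^2$.
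\end{proof}

\begin{corollary}
Uniformly in $y,z\in\R$,
\begin{align}
\|u_K^y\,u_N^z\|_{L^2_{t,x}}&\lesssim K^{-\frac32}A_KA_N&&\text{if }K\ge8N,\label{eqn:separated}\\
\|u_K^y\,u_N^z\|_{L^2_{t,x}}&\lesssim N^{-\frac16}A_KA_N&&\text{for all }K,N.\label{eqn:general}
\end{align}
\end{corollary}

\begin{proof}
The left sides equal $\|g\|_{L^2_{t,x}}$, where $g=u_N\ol{u_K^{y-z}}$. If $K\ge8N$, the frequencies of $g$ have size at least $K/2-2N\ge K/4$, so \eqref{eqn:separated} follows from \eqref{eqn:bilinear}.

In general we split $\widehat g$ at $|\xi|=\delta$, as in the proof of Nash's inequality. Since $T\le1$, this gives
\begin{align*}
\|g\|_{L^2_{t,x}}\lesssim\delta^{\frac12}\|g\|_{L^\infty_tL^1_x}+\delta^{-1}\|\partial_xg\|_{L^2_{t,x}}
\lesssim\big(\delta^{\frac12}+\delta^{-1}N^{-\frac12}\big)A_KA_N ,
\end{align*}
by \eqref{eqn:energy} and \eqref{eqn:bilinear}. The choice $\delta=N^{-1/3}$ proves \eqref{eqn:general}.
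\end{proof}

\section{Quadrilinear estimate}\label{sec:quadrilinear}

We now use the bilinear bounds to control the source terms.

\begin{prop}[Quadrilinear estimate]\label{prop:source}
Let $(c_N)$ be an envelope with $A_N\le c_N$ for all $N$. Then, for all $N$ and all $h\in\R$,
\begin{align*}
\|G_{N,h}\|_{L^1_{t,x}}\lesssim(1+N|h|)\,N^{-\frac53}c_N^4 .
\end{align*}
\end{prop}

\begin{proof}
By \eqref{eqn:envelope}, $c_K\le(K/L)^{1/2}c_L$ for $K\le L$. Hence $\sum_{K\le L}c_K\lesssim c_L$, and \eqref{eqn:bilinear} gives
\begin{align}\label{eqn:summed}
\sum_{N_1,N_2\le L}\|\partial_x(u_{N_1}\ol{u_{N_2}})\|_{L^2_{t,x}}
\lesssim\frac{c_L^2}{L}\sum_{N_1,N_2\le L}\min(N_1,N_2)^{\frac12}\lesssim L^{-\frac12}c_L^2 .
\end{align}
Also by \eqref{eqn:envelope}, $c_K\approx c_L$ whenever $K\approx L$.

Fix $N$, and put $v=P_{\le64N}u$ and $V=|v|^2$. Because $V$ is real,
\begin{align*}
G_{N,h}=\big(f_N^h-\mu Vu_N^h\big)\,\ol{u_N}-u_N^h\,\ol{\big(f_N-\mu Vu_N\big)} .
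\end{align*}
It is therefore enough to prove that, for all $h,z\in\R$,
\begin{align}\label{eqn:goal}
\big\|\big(f_N^h-\mu Vu_N^h\big)\,u_N^z\big\|_{L^1_{t,x}}\lesssim(1+N|h|)\,N^{-\frac53}c_N^4 .
\end{align}
Since $P_Nv=u_N$, formula \eqref{eqn:kernel} shows that $f_N^h-\mu Vu_N^h=\mu(R_1+R_2)$, where
\begin{align*}
R_1=\int_\R k_N(y)\,\big(V^{h+y}-V\big)\,v^{h+y}\,dy,\qquad
R_2=\big(P_N(|u|^2u-|v|^2v)\big)^h .
\end{align*}

\smallskip
\textbf{Case 1. The commutator $R_1$.}
By the fundamental theorem of calculus and \eqref{eqn:summed} with $L=64N$,
\begin{align*}
\|V^{h+y}-V\|_{L^2_{t,x}}\le|h+y|\,\|\partial_xV\|_{L^2_{t,x}}\lesssim|h+y|\,N^{-\frac12}c_N^2 .
\end{align*}
Summing \eqref{eqn:general} over $K\le64N$ gives $\|v^{h+y}u_N^z\|_{L^2_{t,x}}\lesssim N^{-1/6}c_N^2$. By Cauchy--Schwarz and \eqref{eqn:kernel},
\begin{align*}
\|R_1u_N^z\|_{L^1_{t,x}}\lesssim N^{-\frac23}c_N^4\int_\R|k_N(y)|\,|h+y|\,dy\lesssim(1+N|h|)\,N^{-\frac53}c_N^4 .
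\end{align*}

\smallskip
\textbf{Case 2. The high to low interactions $R_2$.}
The function $R_2$ is the sum of the terms $(P_N(u_{N_1}\ol{u_{N_2}}u_{N_3}))^h$ with
\begin{align*}
K:=\max(N_1,N_2,N_3)\ge128N .
\end{align*}
The sum converges absolutely in $L^2_{t,x}$, since $u\in C([0,T];\mathcal S)$. By symmetry we may assume $N_1\le N_3$, at the cost of a factor $2$.

Consider a nonzero term. Its input frequencies satisfy $|\xi_1-\xi_2+\xi_3|\le2N$. Either $K=N_3$, or else $K=N_2$ and
\begin{align*}
K/2\le|\xi_2|\le4N_3+2N\le4N_3+K/4 .
\end{align*}
In both cases $K\le16N_3$. Consequently
\begin{align*}
N_3\ge8N,\qquad N_1,N_2\le16N_3,\qquad|\xi_1-\xi_2|\ge N_3/2-2N\ge N_3/4 .
\end{align*}
The last inequality allows us to replace $u_{N_1}\ol{u_{N_2}}$ by its sharp Fourier projection $g$ to $\{|\xi|\ge N_3/4\}$ without changing the term. By \eqref{eqn:kernel}, Cauchy--Schwarz, Plancherel's theorem and \eqref{eqn:separated},
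\begin{align*}
\big\|(P_N(g\,u_{N_3}))^h\,u_N^z\big\|_{L^1_{t,x}}
&\lesssim\|g\|_{L^2_{t,x}}\,\sup_{y\in\R}\|u_{N_3}^y\,u_N^z\|_{L^2_{t,x}}\\
&\lesssim N_3^{-1}\|\partial_x(u_{N_1}\ol{u_{N_2}})\|_{L^2_{t,x}}\cdot N_3^{-\frac32}c_{N_3}c_N .
\end{align*}
We sum in $N_1,N_2$ using \eqref{eqn:summed} with $L=16N_3$, and then in $N_3$ using \eqref{eqn:envelope}:
\begin{align*}
\|R_2u_N^z\|_{L^1_{t,x}}\lesssim\sum_{N_3\ge8N}N_3^{-3}c_{N_3}^3c_N
\le N^{-3}c_N^4\sum_{N_3\ge8N}\Big(\frac{N}{N_3}\Big)^{\frac3{10}}\lesssim N^{-3}c_N^4 .
\end{align*}
The two cases together prove \eqref{eqn:goal}.
\end{proof}

\section{Control of the $H^s$ energy}\label{sec:energy}

Let $-\frac56\le s<-\frac12$ and $u_0\ne0$. We build an envelope from the data by setting
\begin{align*}
\beta_N=\sum_K\omega\Big(\frac NK\Big)\|P_Ku_0\|_{L^2},\qquad\omega(r)=\min\big(r^{\frac12},r^{\frac9{10}}\big).
\end{align*}
The function $r^{-1/2}\omega(r)$ is nondecreasing and $r^{-9/10}\omega(r)$ is nonincreasing, so $(\beta_N)$ satisfies \eqref{eqn:envelope}. Clearly $\beta_N\ge\|P_Nu_0\|_{L^2}$ and $\beta_N\ge\beta_1>0$. The sequence $N^s\beta_N$ is the dyadic convolution of $K^s\|P_Ku_0\|_{L^2}$ with $r^s\omega(r)$. This kernel is summable over $r\in2^{\mathbb Z}$, because $-\frac9{10}<s<-\frac12$. Young's inequality therefore gives
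\begin{align}\label{eqn:beta}
\sum_NN^{2s}\beta_N^2\lesssim\|u_0\|_{H^s}^2 .
\end{align}
Define
\begin{align*}
Z(T)=\sup_N\frac{A_N(T)^2}{\beta_N^2}.
\end{align*}
Then $Z(0)\le1$. By Lemma \ref{lem:AN} and the bound $\beta_N\ge\beta_1$, the function $Z$ is finite and continuous on $[0,1]$.

\begin{prop}\label{prop:energy}
There is a constant $C_0$, depending only on $s$, such that for $0\le T\le1$,
\begin{align}
\sup_{t\in[0,T]}\|u(t)\|_{H^s}^2&\le C_0\,Z(T)\,\|u_0\|_{H^s}^2,\label{eqn:Hs}\\
Z(T)&\le1+C_0\,\|u_0\|_{H^s}^2\,Z(T)^2 .\label{eqn:Z}
\end{align}
\end{prop}

\begin{proof}
By \eqref{eqn:energy} we have $\|u_N\|_{L^\infty_tL^2_x}^2\le Z(T)\beta_N^2$, so \eqref{eqn:Hs} follows from \eqref{eqn:beta}.

Next apply Proposition \ref{prop:source} to the envelope $c_N=Z(T)^{1/2}\beta_N$. In view of \eqref{eqn:AN}, it gives an absolute constant $C_1$ such that
\begin{align*}
A_N^2\le\beta_N^2+C_1N^{-\frac53}\beta_N^4\,Z(T)^2 .
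\end{align*}
Since $s\ge-\frac56$, \eqref{eqn:beta} implies $N^{-5/3}\beta_N^2\le N^{2s}\beta_N^2\lesssim\|u_0\|_{H^s}^2$. Dividing by $\beta_N^2$ and taking the supremum over $N$ proves \eqref{eqn:Z}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume $u_0\ne0$. Put $\epsilon=(8C_0)^{-1/2}$, and suppose first that $\|u_0\|_{H^s}\le\epsilon$. Then \eqref{eqn:Z} gives $Z\le1+Z^2/8$, so $Z$ never takes the value $2$ on $[0,1]$. As $Z$ is continuous and $Z(0)\le1$, it follows that $Z(1)<2$. By \eqref{eqn:Hs},
\begin{align}\label{eqn:small}
\sup_{t\in[0,1]}\|u(t)\|_{H^s}\le\sqrt{2C_0}\,\|u_0\|_{H^s}.
\end{align}

Now suppose only that $\|u_0\|_{H^s}\le M$. For $0<\lambda\le1$, a change of variables in the Fourier integral and the inequalities $\lambda^2(1+\xi^2)\le1+\lambda^2\xi^2\le1+\xi^2$ give
\begin{align}\label{eqn:rescaled norm}
\lambda^{\frac32}\|g\|_{H^s}\le\|\lambda^2g(\lambda\,\cdot)\|_{H^s}\le\lambda^{s+\frac32}\|g\|_{H^s}.
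\end{align}
Choose $\lambda=\min\{1,(\epsilon/M)^{2/(2s+3)}\}$. The rescaled solution \eqref{eqn:scaling} then has $\|u^{(\lambda)}(0)\|_{H^s}\le\epsilon$, so it satisfies \eqref{eqn:small}. Using both inequalities in \eqref{eqn:rescaled norm}, we conclude that
\begin{align*}
\sup_{t\in[0,\lambda^4]}\|u(t)\|_{H^s}\le\lambda^{-\frac32}\sup_{t\in[0,1]}\|u^{(\lambda)}(t)\|_{H^s}\le\sqrt{2C_0}\,\lambda^s\|u_0\|_{H^s}.
\end{align*}
This is \eqref{eqn:main} with $T=\lambda^4$ and $C=\sqrt{2C_0}\,\lambda^s$. \qed

\end{document}
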